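\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\del}{\backslash}

\begin{document}

\title{A short proof of the strengthened chain theorem for 4-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Qin proved that every 4-connected graph outside three explicit families can be reduced to one of two small biwheels, losing at most two edges at a time and preserving both 4-connectivity and nonplanarity. They derived this from an earlier chain theorem of theirs, itself a strengthening of the theorem of Fontet and Martinov. We give a short proof that assumes no chain theorem.
\end{abstract}

\section{Introduction}

A {\it chain} from $G$ to $H$ is a sequence of graphs $G=G_0,G_1,\dots,G_t=H$ in which each graph after the first is a minor of its predecessor. A chain theorem provides chains that stay inside a given class, take small steps, and end at a known graph. The model is the wheel theorem of Tutte \cite{tutte}: from any 3-connected graph, some chain of 3-connected graphs leads to a wheel and loses one edge at each step.

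Ding and Qin \cite[Theorem 2.3]{dq} found a counterpart for 4-connected graphs, stated below as Theorem \ref{thm:main}. Our aim is to prove it from first principles. (Their paper also has separate theorems on weakly and quasi 4-connected graphs, which we do not discuss.) In Section 2 we show that one suitable edge is enough to make a step of the chain, and in Sections 3 and 4 we find such an edge. Apart from elementary facts on planarity, the only result we assume is the following.

\begin{lemma}[\cite{draw}; see {\cite[Section 4.2]{diestel}}]\label{lem:face}
Each face of a $3$-connected plane graph $J$ is bounded by an induced cycle $C$ such that $J\del V(C)$ is connected.
\end{lemma}

We end this section with some terminology. Graphs are simple, and parallel edges are merged when $G/e$ is formed. We write $|G|$ for the order of $G$, $\|G\|$ for its size, $d(x)$ for the degree of $x$, and $N(Z)$ for the set of vertices outside $Z$ with a neighbor in $Z$. Let $e$ be an edge of a 4-connected graph $G$. We call $e$ {\it contractible} if $G/e$ is 4-connected, and {\it safe} if, in addition, $G/e$ is nonplanar whenever $G$ is. An {\it apex} of $e$ is a vertex of degree four adjacent to both ends of $e$. An apex has degree three in $G/e$, so a contractible edge has no apex.

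\section{On 4-connected graphs}

Three families are exceptional. The family $\mathcal C$ consists of the squares $C_n^2$ of cycles of length $n\ge5$. The family $\mathcal L$ consists of the 4-connected line graphs of cubic graphs on at least six vertices. In a member of $\mathcal C\cup\mathcal L$ all degrees are four and all edges lie in triangles, so no edge is contractible. The {\it biwheel} $B_n$ consists of an $n$-cycle, its {\it rim}, and two nonadjacent {\it hubs}, each adjacent to the whole rim. Joining the hubs gives $B_n^+$. The third family is $\mathcal B=\{B_n,B_n^+:n\ge4\}$. Its members are 4-connected, and the planar ones are the graphs $B_n$.

Two earlier theorems use contractions only.

\begin{theorem}[Fontet \cite{fontet}, Martinov \cite{martinov}]\label{thm:fm}
A $4$-connected graph with no contractible edge belongs to $\mathcal C\cup\mathcal L$.
\end{theorem}

\begin{theorem}[Qin and Ding \cite{qd}]\label{thm:qd}
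A $4$-connected graph outside $\mathcal C\cup\mathcal L$ can be reduced to $C_5^2$ or $C_6^2$ by successively contracting safe edges.
\end{theorem}

A single contraction may lose arbitrarily many edges. Write $O_1(G)$ for any graph $G/xy$ where $d(x)=d(y)=4$ and $xy$ lies in exactly one triangle. This operation loses two edges and creates a vertex of degree five. We can now state the theorem to be proved.

\begin{theorem}[Ding and Qin \cite{dq}]\label{thm:main}
Let $G\notin\mathcal B\cup\mathcal C\cup\mathcal L$ be $4$-connected. Then there is a chain $G_0,G_1,\dots,G_t$ of $4$-connected graphs from $G$ to $B_4^+$ or $B_5$ in which every step satisfies $\|G_i\|=\|G_{i-1}\|-1$ or $G_i=O_1(G_{i-1})$. For nonplanar $G$ the chain ends at $B_4^+$.
\end{theorem}

The proof in \cite{dq} takes a safe edge from Theorem \ref{thm:qd} and turns it into a step of the chain by means of five lemmas. We do this with the two lemmas below. The first is standard and is also used in \cite{dq}. In the second, Case 2 and the idea of following safe edges around a rim come from \cite{dq}. The savings come from changing the deleted edge in Case 1, and from noticing that one contraction is a spanning subgraph of another.

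\begin{lemma}\label{lem:split}
If $G/xy$ is $4$-connected and $d(x),d(y)\ge4$, then $G$ is $4$-connected.
\end{lemma}

\noindent Proof. Let $S$ be a set of at most three vertices. If $S$ contains both or neither of $x,y$, then $G\del S$ is connected because $G/xy$ is 4-connected. If $x\in S$ and $y\notin S$, say, then $G\del(S\cup\{y\})$ is connected for the same reason, and $y$ has a neighbor in it. \qed

\medskip
A {\it reduction} of $G$ is a 4-connected minor $H$, nonplanar if $G$ is, such that $\|H\|=\|G\|-1$ or $H=O_1(G)$. Let $\mathcal E=(\mathcal B\cup\mathcal C\cup\mathcal L)\del\{B_4^+,B_5\}$. Note that {\it no member of $\mathcal E$ has a vertex of degree five}.

\begin{lemma}\label{lem:step}
If a $4$-connected graph $G\notin\mathcal B$ has a safe edge, then it has a reduction outside $\mathcal E$.
\end{lemma}

\noindent Proof. We distinguish three cases.

\smallskip
\noindent{\bf Case 1.} {\it Some safe edge $xy$ with $d(x)\ge5$ lies in a triangle $xyz$.}

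Let $H=G\del xz$. Since $H/xy=G/xy$, Lemma \ref{lem:split} shows that $H$ is a reduction, and $xy$ is contractible in $H$. Suppose $H\in\mathcal E$. Then $H\in\mathcal B$, and $xy$ is on the rim because all other edges have an apex. As $z$ is not adjacent to $x$ in $H$, it is also on the rim, so it has degree five in $G$. Now use a hub $h$ in place of $z$. The reduction $G\del xh$ is outside $\mathcal E$, since $z$ still has degree five.

\smallskip
\noindent{\bf Case 2.} {\it Some safe edge $xy$ lies in no triangle.}

Then $H=G/xy$ is a reduction whose new vertex has degree at least six. Suppose $H\in\mathcal E$. Then $H\in\mathcal B$, the new vertex is a hub, and the rim has length at least five. Each rim vertex is adjacent in $G$ to exactly one of $x,y$, and both $x$ and $y$ have neighbors on the rim. So some rim edge $uv$ has $u\in N(x)$ and $v\in N(y)$. The vertices $u,v$ have degree four and their only common neighbor is the other hub. Thus $G/uv=O_1(G)\notin\mathcal E$. This contraction leaves the degrees of $x$ and $y$ unchanged, and $G/uv/xy$ is $H$ with its rim shortened by one. By Lemma \ref{lem:split}, $G/uv$ is a reduction.

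\smallskip
\noindent{\bf Case 3.} {\it Every safe edge lies in a triangle and has both ends of degree four.}

A safe edge in exactly one triangle gives a reduction $O_1(G)\notin\mathcal E$. No safe edge lies in three triangles, since contracting it would create a vertex of degree three. So suppose that every safe edge lies in exactly two.

Let $xy$ be safe, with $N(x)=\{x',y,z,z'\}$, where $z,z'$ are the common neighbors of $x$ and $y$. Then $G/xy\cong(G\del x)+x'y$, which is a spanning subgraph of $G/xx'$. Hence $xx'$ is safe too. Since $x'$ is not adjacent to $y$, the two common neighbors of $x$ and $x'$ are again $z,z'$. Therefore the safe edges whose ends are both adjacent to $z$ and $z'$ form a graph of minimum degree at least two. Let $D$ be a cycle in this graph. Its vertices have degree four in $G$, so $D$ is induced and $N(V(D))=\{z,z'\}$. By 4-connectivity $G$ has no further vertices. As $|G|\ge6$, we get $G\in\mathcal B$, a contradiction. \qed

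\medskip
If Theorem \ref{thm:qd} is granted, as it is in \cite{dq}, then Theorem \ref{thm:main} follows at once. In the rest of the paper we find a safe edge without assuming Theorem \ref{thm:fm} or Theorem \ref{thm:qd}.

\section{On contractible edges}

In this section and the next, $G$ is 4-connected and $|G|\ge6$. A {\it cut} is a separating set $T$ of four vertices. If $V(G)\del T$ is partitioned into nonempty sets $A,B$ with no edge between them, then $A$ and $B$ are opposite {\it sides} of $T$. We use three facts freely. An edge fails to be contractible exactly when some cut contains both its ends. Each vertex of a cut has a neighbor in each side. If $\{a\}$ is a side of $T$, then $a$ is an apex of every edge inside $T$. We also need the following.

\smallskip
\noindent($*$) \ {\it If $u,v\in T$ are distinct and $a$ is the only vertex of a side $A$ adjacent to $u$ or $v$, then $A=\{a\}$.}
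\smallskip

\noindent Indeed, otherwise the three vertices of $(T\del\{u,v\})\cup\{a\}$ would separate $A\del\{a\}$ from the opposite side.

The next lemma is a variant of a result of Ando, Egawa, Kawarabayashi and Kriesell \cite{aekk}. We prove it by the usual method of choosing a smallest side; see Mader \cite{mader}.

\begin{lemma}\label{lem:side}
Let $ux$ be an edge with no apex, and let $A$ be a side of a cut $T$ containing $u$ and $x$. Then some edge from $u$ to $A$ is contractible or has an apex.
\end{lemma}

\noindent Proof. Take a counterexample with $|A|$ minimum, and let $B$ be the opposite side. Let $w$ be a neighbor of $u$ in $A$. Then $uw$ has no apex and lies in a cut $T'$. By minimality,

\smallskip
\noindent(1) \ {\it if $Z\subseteq A\del\{w\}$ and $N(Z)\subseteq S$, where $u,w\in S$ and $|S|\le4$, then $Z=\emptyset$,}
\smallskip

\noindent since otherwise $S$ is a cut with side $Z$, and $uw,S,Z$ form a smaller counterexample.

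If $T'\cap B=\emptyset$, then $B\cup(T\del T')$ induces a connected graph, so some component of $G\del T'$ lies in $A\del\{w\}$, contrary to (1). Hence $|T'\del B|\le3$. Also $|T'\del A|\le3$, as $w\in A$.

Since $u\in T\cap T'$, some side $A'$ of $T'$ contains at most one vertex of $T$. We have
\[
N(A'\cap A)\subseteq(A'\cap T)\cup(T'\del B)\qquad\text{and}\qquad N(A'\cap B)\subseteq(A'\cap T)\cup(T'\del A).
\]
The first inclusion and (1) give $A'\cap A=\emptyset$. Since $uw$ has no apex, $|A'|\ge2$, and so $A'\cap B\ne\emptyset$. The second inclusion and 4-connectivity now give $|A'\cap T|=1$ and $T'\cap A=\{w\}$. Thus $A\del\{w\}$ lies in the side opposite to $A'$, and $N(A\del\{w\})\subseteq(T\del A')\cup\{w\}$. By (1), $A=\{w\}$. But then $w$ is an apex of $ux$. \qed

\medskip
Call a vertex {\it rigid} if it is incident with no contractible edge. The following local statement yields Theorem \ref{thm:fm}, and it is also the tool for the nonplanar case.

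\begin{lemma}\label{lem:rigid}
Let $u$ be a rigid vertex of degree four and let $x\in N(u)$. Then $ux$ lies in a triangle. If $d(x)\ge5$, then $ux$ has an apex that is not rigid.
\end{lemma}

\noindent Proof. We begin with two claims.

\smallskip
\noindent{\bf Claim 1.} {\it If $N(u)=\{a,b,v,p\}$ and $v$ is an apex of both $ua$ and $ub$, then $a$ or $b$ is an apex of $up$.}

A cut containing $u,p$ separates two neighbors of $u$. These must be $a$ and $b$, so the cut contains $v$. Besides $u,a,b$, the vertex $v$ has only one neighbor. So ($*$) applies to one of the two sides, and that side is $\{a\}$ or $\{b\}$. This proves Claim 1.

\smallskip
\noindent{\bf Claim 2.} {\it If $ux$ has no apex, then $x$ is an apex of some edge at $u$.}

Apply Lemma \ref{lem:side} to two opposite sides of a cut containing $u,x$. We obtain nonadjacent vertices $a,b$ such that $ua$ and $ub$ have apexes. Write $N(u)=\{a,b,v,x\}$. These apexes lie in $\{v,x\}$, and by Claim 1 they are not both $v$. This proves Claim 2.

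\smallskip
By Claim 2, $ux$ lies in a triangle. Now let $d(x)\ge5$. By Claim 2 again, $ux$ has an apex $v$. Suppose that $v$ is rigid, so that $u$ and $v$ play symmetric roles.

Assume first that $u,v$ have a common neighbor $t\ne x$. Write $N(u)=\{v,x,t,p\}$ and $N(v)=\{u,x,t,q\}$, where $p\ne q$ by 4-connectivity. By Claim 1, $t$ is an apex of both $up$ and $vq$. Hence $N(t)=\{u,v,p,q\}$ and $N(\{u,v,t\})=\{x,p,q\}$, which forces $|G|=6$. As $x$ is not adjacent to $t$, this contradicts $d(x)\ge5$.

So $x$ is the only common neighbor of $u$ and $v$, and $uv$ has no apex. Take a cut containing $u,v$, with opposite sides $A,B$ such that $x\notin B$. By Lemma \ref{lem:side}, some edge $ub$ with $b\in B$ has an apex $c$. Here $c\ne x$ since $d(x)\ge5$, and $c\ne v$ since $b\notin N(v)$. Thus $N(u)=\{x,v,b,c\}$ with $v,b,c\notin A$. So $x$ is the only neighbor of $u$ in $A$, and by symmetry the same holds for $v$. By ($*$), $A=\{x\}$, again contradicting $d(x)\ge5$. \qed

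\medskip
As in \cite{martinov}, Theorem \ref{thm:fm} comes down to recognizing the 4-regular 4-connected graphs with every edge in a triangle. We include the argument for completeness.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:fm}.} Since $K_5=C_5^2$, we may assume $|G|\ge6$. All vertices are rigid. By Lemma \ref{lem:side} some edge has an apex, so some vertex has degree four. By Lemma \ref{lem:rigid} and connectivity, $G$ is 4-regular and every edge lies in a triangle. If $|G|=6$ then $G=C_6^2$, so let $|G|\ge7$.

If no edge lies in two triangles, then every vertex lies in exactly two. The intersection graph of the triangles is then cubic and $G$ is its line graph, so $G\in\mathcal L$.

Otherwise, take a longest sequence $v_1,\dots,v_n$ of distinct vertices in which terms one or two places apart are adjacent. Then $n\ge4$. Write $N(v_2)=\{v_1,v_3,v_4,w\}$. Since $|N(\{v_2,v_3\})|\ge4$, the vertex $w$ is not adjacent to $v_3$. As $v_2w$ lies in a triangle, $w$ is adjacent to $v_1$ or $v_4$. If $n=4$, then $w,v_1,v_2,v_3,v_4$ or $w,v_4,v_2,v_3,v_1$ is a longer sequence. So $n\ge5$, and $w\ne v_5$. If $w$ were adjacent to $v_4$, then $\{v_1,v_5,w\}$ would separate $\{v_2,v_3,v_4\}$ from the rest of $G$. Hence $w$ is adjacent to $v_1$, and maximality gives $w=v_i$ for some $i\ge6$. Its four neighbors are $v_1,v_2,v_{i-2},v_{i-1}$, so $i=n$. By symmetry, $v_1$ is also adjacent to $v_{n-1}$. Thus $G$ contains $C_n^2$, and equals it because $G$ is connected and 4-regular. \qed

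\section{On nonplanar graphs}

It remains to pass from a contractible edge to a safe one. The statement of the next lemma is due to Qin and Ding, being part of Theorem \ref{thm:qd}. Our proof starts as Thomassen's proof of Kuratowski's theorem \cite{thomassen} does, and then applies the two lemmas of Section 3.

\begin{lemma}\label{lem:safe}
If $G$ has a contractible edge, then it has a safe edge.
\end{lemma}

\noindent Proof. Suppose that $xy$ is contractible and no edge is safe. Then $G$ is nonplanar, while $G/e$ is planar for every contractible edge $e$. Let $X=N(x)\del\{y\}$ and $Y=N(y)\del\{x\}$, so that $|X|,|Y|\ge3$ and $|X\cup Y|\ge4$. Draw $G/xy$ in the plane and delete the new vertex. This leaves a 3-connected plane graph $J=G\del\{x,y\}$ with a facial cycle $C$ containing $X\cup Y$. By Lemma \ref{lem:face}, $C$ is induced and $R=J\del V(C)$ is connected. Every vertex of $C$ has degree at least three in $J$, and so has a neighbor in $R$.

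A {\it cross} is a quadruple $(a,b,c,d)$ of distinct vertices, in this cyclic order on $C$, with $a,c\in X$ and $b,d\in Y$.

\smallskip
\noindent{\bf Claim 1.} {\it If $(a,b,c,d)$ is a cross, then $xa$ is not contractible, and every $u\in V(C)\del\{a,b,c,d\}$ is rigid.}

In $G/xa$, contract $C$ to the 4-cycle $abcd$, contract $yb$, and contract $R$ to a vertex. The result is $K_5$, so $xa$ is not contractible. Next, rerouting $C$ through $R$ gives a cycle of $J\del u$ that visits $a,b,c,d$ in order. With the edges $xy,xa,xc,yb,yd$ it forms a subdivision of $K_{3,3}$. So $G\del u$ is nonplanar, and hence so is $G/e$ for every edge $e$ at $u$. This proves Claim 1.

\smallskip
For $a\in X\del Y$, let $P_a$ be the path in $C$ through $a$ that meets $Y$ exactly in its two ends $b,d$. If $P_a$ contained all of $X$, then $X$ and $Y$ would lie on the two different $b$--$d$ arcs of $C$. We could then draw $x$, $y$ and their edges in the face bounded by $C$, and $G$ would be planar. So some $c\in X$ lies outside $P_a$, and $(a,b,c,d)$ is a cross. Since $C$ is induced, a neighbor of $a$ in $X\del Y$ is an inner vertex of $P_a$, and so does not belong to this cross. Claim 1 therefore gives the following.

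\smallskip
\noindent{\bf Claim 2.} {\it No edge from $x$ to $X\del Y$ is contractible, and any two adjacent vertices of $X\del Y$ are rigid.}

\smallskip
\noindent{\bf Claim 3.} {\it $X\del Y$ contains two adjacent vertices, and $|X|=3$.}

A cross exists: if $X=Y$, take any four vertices of $X$, and otherwise use the construction above, with $x$ and $y$ interchanged if necessary. By Claim 1, $x$ lies in a cut. Any cut containing $x$ avoids $y$, because $xy$ is contractible, and the neighbors of $x$ in a side not containing $y$ belong to $X\del Y$. In particular, there is a vertex $a\in X\del Y$. If $xa$ has no apex, apply Lemma \ref{lem:side} at $x$ to such a side of a cut containing $x,a$. By Claim 2, we obtain an edge from $x$ to $X\del Y$ with an apex. So we may assume that $xa$ has an apex $u$.

An apex of an edge from $x$ to $X\del Y$ cannot be $y$, and it cannot lie in $Y$ since $xy$ has no apex. So it lies in $X\del Y$. This applies to $u$, and then to every apex of $ux$. By Claim 2, all these vertices are rigid. Lemma \ref{lem:rigid} now gives $d(x)=4$, which proves Claim 3.

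\smallskip
Thus $X=\{a,u,c\}$, where $a,u$ are inner vertices of $P_a$ and $c$ lies outside $P_a$. Claim 3 holds equally with $x$ and $y$ interchanged. So $Y=\{b,d,w\}$, where $b,d$ are the ends of $P_a$, and $Y\del X$ contains two adjacent vertices. Since $C$ is induced, $b$ and $d$ are not adjacent, so $w\notin X$. Hence $c\notin Y$.

By Claim 2, some cut contains $x$ and $c$. It separates $y$ from another neighbor of $x$, which is $a$ or $u$. But $G\del\{x,c\}$ has three internally disjoint paths from $y$ to any inner vertex of $P_a$. Two run along $P_a$ from $b$ and from $d$, and the third passes through $w$ and $R$. The remaining two vertices of the cut cannot meet all three, a contradiction. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:main}.} A 4-connected graph outside $\mathcal B\cup\mathcal C\cup\mathcal L$ has a contractible edge by Theorem \ref{thm:fm}, a safe edge by Lemma \ref{lem:safe}, and a reduction outside $\mathcal E$ by Lemma \ref{lem:step}. Starting from $G$, take such reductions until a member of $\mathcal B\cup\mathcal C\cup\mathcal L$ is reached. This graph is not in $\mathcal E$, so it is $B_4^+$ or $B_5$. Reductions preserve nonplanarity, so it is $B_4^+$ when $G$ is nonplanar. \qed

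\end{document}
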